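\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the vorticity alignment criterion]{A short proof of the vorticity alignment criterion for Type I Navier-Stokes flows in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} Barker and Prange proved that a Type I solution of the Navier-Stokes equations in $\R^3_+$, with no-slip boundary condition, is regular at $(x_0,T)$ if its vorticity direction is uniformly continuous on the high vorticity part of a backward paraboloid with vertex $(x_0,T)$. We give a short proof based on Duhamel's formula and a monotonicity identity for Gaussian averages. It needs no pressure estimates, Morrey bounds, $\ep$-regularity or unique continuation. It also gives slightly more: alignment is required only along a sequence of times, and the width of the paraboloid depends only on the Type I constant.

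\section{Introduction}

We study the Navier-Stokes equations in $\R^3_+=\{x_3>0\}$ with the no-slip condition,
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u|_{\partial\R^3_+}=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Write $\omega=\nabla\times u$ and $\xi=\omega/|\omega|$. Constantin and Fefferman \cite{CF} discovered that a flow in $\R^3$ stays smooth as long as $\xi$ is Lipschitz in space where $|\omega|$ is large. Their argument is an enstrophy estimate, and it breaks down at a no-slip wall, which is a source of vorticity.

Blow-up arguments offer another approach for solutions that obey the Type I bound \eqref{TypeI} below. For these, uniform continuity of $\xi$ in the region of large vorticity prevents blow-up. This is due to Giga and Miura \cite{GM} in $\R^3$, to Giga, Hsu and Maekawa \cite{GHM} in $\R^3_+$, and to Giga, Gu and Hsu \cite{GGH} in bounded domains. Barker and Prange \cite{BP} then showed that regularity at one point follows from alignment in a paraboloid ending at that point. Our purpose is to give a simple proof of their theorem.

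Set $B^+(x_0,r)=B(x_0,r)\cap\R^3_+$. The point $(x_0,T)$ is \emph{regular} if $u$ is bounded on $B^+(x_0,r)\times(T-r^2,T)$ for some $r>0$, and \emph{singular} otherwise.

\begin{theorem}\label{main}
For each $M\ge1$ there is $\delta=\delta(M)>0$ with the following property. Let $u$ be a mild solution of \eqref{NS} in $\R^3_+\times(0,T)$, with divergence-free data $u_0\in C_0^\infty(\R^3_+)$, such that
\begin{equation}\label{TypeI}
|u(x,t)|\le \frac{M}{\sqrt{T-t}}\qquad\text{in }\R^3_+\times(0,T).
\end{equation}
Let $x_0\in\overline{\R^3_+}$, $t^{(n)}\uparrow T$ and $B_n=B^+\big(x_0,\delta\sqrt{T-t^{(n)}}\big)$. Then $(x_0,T)$ is regular under either of the following conditions.
\begin{enumerate}
\item[(i)] $\sup_n\sup_{x\in B_n}|\omega(x,t^{(n)})|<\infty$.
\item[(ii)] There are $d>0$ and a continuous function $\eta$ with $\eta(0)=0$ such that
\[
|\xi(x,t^{(n)})-\xi(y,t^{(n)})|\le\eta(|x-y|)
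\]
for all $n$ and all points $x,y\in B_n$ at which $|\omega(\cdot,t^{(n)})|>d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1]{BP}. There, $\delta$ may also depend on $u_0$, and the inequality in (ii) is assumed at every time in $(T-1,T)$. A sequence of times is shown in \cite{BP} to suffice for flows in $\R^3$. That paper also proves Morrey estimates and local criteria for suitable weak solutions, which we neither use nor reprove.
\end{remark}

From now on we move the final time to $0$. We call $u$ an \emph{$M$-solution on $(-T,0)$} if its time translate to $(0,T)$ satisfies the hypotheses of Theorem \ref{main}. The class of $M$-solutions, with $T$ arbitrary, is invariant under horizontal translations and under the scaling $u\mapsto ru(rx,r^2t)$. Both parts of the theorem come from a lower bound for the scale-invariant quantity
\[
\mathcal D(u,\delta;x_0,t):=|t|\,\inf_{|\zeta|=1}\ \sup_{x\in B^+(x_0,\delta\sqrt{|t|})}\big|\,\omega(x,t)-|\omega(x,t)|\,\zeta\,\big| .
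\]

\begin{proposition}\label{misalign}
For each $M\ge1$ there is $\delta>0$ such that, whenever $(x_0,0)$ is a singular point of an $M$-solution $u$,
\[
\liminf_{t\uparrow0}\mathcal D(u,\delta;x_0,t)\ge 1/\delta .
\]
\end{proposition}

\subsection{Comparison with earlier proofs}

We keep the outline of \cite{BP}. One rescales around the singular point, lets the width of the paraboloid tend to infinity, and obtains a limit whose vorticity has constant direction, as in \cite{GM}. Two things must then be shown: the limit is nontrivial, and no such limit exists.

For the first, \cite{BP} uses the persistence of singularities, a consequence of boundary $\ep$-regularity. This requires scaled energy and pressure bounds, and deriving them from \eqref{TypeI} by fractional pressure estimates is the main work of that paper. We use Proposition \ref{conc} below instead.

For the second, \cite{BP} uses the scaled energy bounds again, together with the planar Leray-Hopf theory. It also needs unique continuation when the limiting vorticity vanishes on the wall. At boundary points we use instead the fact that an aligned vorticity has a sign. This idea comes from Giga \cite{Giga} and from \cite{GHM}, where the boundary trace of the planar Biot-Savart law is shown to vanish. Justifying that law in \cite{GHM} takes a nonlocal boundary condition for the vorticity and Gaussian bounds for a drift-diffusion equation. Our Lemma \ref{liouville} is a version of the sign argument that needs no Biot-Savart law. It works at a single time, in three dimensions, and for every direction of the vorticity. Its one hypothesis at spatial infinity is obtained by reflecting the equations across the wall. At interior points we follow known arguments: forward uniqueness keeps the limit planar, as in \cite{BP}, and the maximum principle bounds its vorticity, as in \cite{GM,KNSS}.

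\subsection{Concentration near a singular point}

The following bound keeps the limit from vanishing.

\begin{proposition}\label{conc}
There is a universal $\ep>0$ with the following property. Let $(x_0,0)$ be a singular point of an $M$-solution $u$ on $(-T,0)$, and put $R=(M^2/\ep)^{5/4}$. Then
\[
\sup_{x\in B^+(x_0,3R\sqrt{|t|})}|u(x,t)|>\frac{\ep}{\sqrt{|t|}}\qquad\text{for all }t\in(-T,0).
\]
\end{proposition}

This is an analogue of the nondegeneracy of blow-up proved by Giga and Kohn \cite{GK} for semilinear heat equations. For Navier-Stokes, concentration of the $L^3$ norm near Type I singularities is known from \cite{BPloc} in $\R^3$ and from Albritton, Barker and Prange \cite{ABP} in $\R^3_+$. The latter implies a bound of the above form. However, it rests on $\ep$-regularity and, under \eqref{TypeI}, on the Morrey estimates of \cite{BP}. Our contribution is a direct proof, by a continuity argument on shrinking balls.

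\subsection{Plan of the paper}

Section \ref{sec.duhamel} records two forms of Duhamel's formula. Proposition \ref{conc} is proved in Section \ref{sec.conc}, and Proposition \ref{misalign} and Theorem \ref{main} in Section \ref{sec.align}.

\subsection{Notation and standard facts}

We write $x=(x',x_3)$ and $x^*=(x',-x_3)$. The heat kernel of $\R^3$ is $\Gamma_t$, and $\PP$ is the Leray projection in $\R^3$. The letters $C$ and $c$ denote positive universal constants. We use the following facts from the linear and the local-in-time theory.

\smallskip\noindent
\textbf{(F1) Strong solutions.} An $M$-solution is smooth on $\overline{\R^3_+}\times(-T,0)$ and has nonincreasing, finite $L^2$ norm. Moreover $\partial_tu,\nabla^2u,\nabla p\in L^2(\R^3_+\times I)$ for compact intervals $I\subset(-T,0)$. Indeed, the strong solution with data $u_0$ exists as long as it stays bounded \cite[Chapter V]{Sohr}, and bounded mild solutions are unique \cite{BJ}.

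\smallskip\noindent
\textbf{(F2) Smoothing} (\cite{BJ}; also \cite[Theorem 1.10]{KLLT} with $q=\infty$). A mild solution in $\R^3_+$ with $\|u(s)\|_\infty\le N$ satisfies $\|\nabla u(s+\sigma)\|_\infty\le CN\sigma^{-1/2}$ for $0<\sigma\le cN^{-2}$, where $c\le1$. For an $M$-solution, take $N=M|t|^{-1/2}$, $\sigma=cN^{-2}$ and $s=t-\sigma$. This gives
\begin{equation}\label{grad}
\|\nabla u(t)\|_\infty\le CM^2/|t|,\qquad -T/2<t<0 .
\end{equation}

\smallskip\noindent
\textbf{(F3) The Stokes kernels in $\R^3_+$.} For $s<t$, Duhamel's formula reads \cite[Section 1]{KLLT}
\begin{multline*}
u_i(x,t)=\int_{\R^3_+}\breve G_{ij}(x,y,t-s)u_j(y,s)\,dy\\
+\int_s^t\!\!\int_{\R^3_+}\partial_{y_k}G_{ij}(x,y,t-\tau)(u_ku_j)(y,\tau)\,dy\,d\tau .
\end{multline*}
Here $\breve G$ is Solonnikov's restricted Green tensor and $G$ is the Green tensor. By \cite{Sol} (see \cite[Section 1.1]{KLLT}) and \cite[Theorem 1.5]{KLLT}, respectively,
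\begin{align*}
|\breve G(x,y,t)|&\le C\,\Gamma_t(x-y)+Ce^{-cy_3^2/t}(|x^*-y|^2+t)^{-3/2},\\
|\nabla_yG(x,y,t)|&\le CH(x,y,t),
\end{align*}
where
\[
H(x,y,t):=\frac1{(|x-y|^2+t)^{2}}+\frac1{(|x^*-y|^2+t)^{3/2}(y_3^2+t)^{1/2}} .
\]

\smallskip\noindent
\textbf{(F4) The whole space} \cite[Sections 3 and 4]{KNSS}. The kernel $O_t$ of $e^{t\Delta}\PP$ satisfies $|\nabla^jO_t(x)|\le C(|x|+\sqrt t)^{-3-j}$ for $j=0,1$. Bounded mild solutions in $\R^3$ are determined by their initial data. After the initial time they are smooth, with all derivatives bounded on compact time intervals.

\section{Two forms of Duhamel's formula}\label{sec.duhamel}

The first form is a scalar inequality in the half-space.

\begin{lemma}\label{kernel}
For $x,y\in\R^3_+$ and $t,r>0$ we have $H(x,y,t)\le2t^{-1/2}|x-y|^{-3}$ and
\begin{equation}\label{Hint}
\int_{\R^3_+}H(x,y,t)\,dy\le Ct^{-1/2},\qquad \int_{\R^3_+\setminus B(x,r)}H(x,y,t)\,dy\le Ct^{-1/10}r^{-4/5}.
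\end{equation}
Moreover, an $M$-solution satisfies, for $-T<s<t<0$,
\begin{multline}\label{duh}
|u(x,t)|\le C\sqrt{t-s}\int_{\R^3_+}H(x,y,t-s)|u(y,s)|\,dy\\
+C\int_s^t\!\!\int_{\R^3_+}H(x,y,t-\tau)|u(y,\tau)|^2\,dy\,d\tau .
\end{multline}
\end{lemma}

\begin{proof}
The pointwise bound follows from $|x-y|\le|x^*-y|$. Let $\theta\in\{0,\frac45\}$. Since also $|x^*-y|^2\ge|x'-y'|^2+y_3^2$, integrating the second term of $H$ first in $y'$ gives
\[
\int_{\R^3_+}|x-y|^\theta H\,dy\le\int_{\R^3}\frac{|z|^\theta\,dz}{(|z|^2+t)^2}+C\int_0^\infty(y_3^2+t)^{\frac{\theta}2-1}dy_3\le Ct^{\frac{\theta-1}2}.
\]
This yields \eqref{Hint}. Next, $\Gamma_t(z)\le C\sqrt t\,(|z|^2+t)^{-2}$ and $e^{-cy_3^2/t}\le C\sqrt t\,(y_3^2+t)^{-1/2}$. Hence $|\breve G|\le C\sqrt t\,H$, and \eqref{duh} follows from (F3).
\end{proof}

The second form is set in $\R^3$. Let $\tilde u$ be the extension of $u$ whose first two components are even in $x_3$ and whose third component is odd. Since $u$ vanishes on the wall, $\tilde u(t)$ is Lipschitz and divergence-free, and it obeys \eqref{grad}.

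\begin{lemma}\label{reflect}
Let $u$ be an $M$-solution on $(-T,0)$ and let $-T/2<s<t<0$. Then
\begin{equation}\label{duhR3}
\tilde u(t)=e^{(t-s)\Delta}\tilde u(s)-\int_s^te^{(t-\tau)\Delta}\PP\,\nabla\cdot(\tilde u\otimes\tilde u)(\tau)\,d\tau+W,
\end{equation}
where $|W(x)|\le CM^2|x_3|^{-1}\log(s/t)$. Furthermore,
\begin{align}
\|\tilde u(t)-\tilde u(s)\|_\infty&\le CM^2|t|^{-1}\sqrt{t-s},\label{holder}\\
\|e^{\lambda\Delta}\tilde u(t)\|_\infty&\le CM^2\lambda^{-1/2}\big(1+\log(\lambda/|t|)\big),\qquad |t|<\lambda<T/2.\label{avg}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde p$ be the even extension of $p$, let $\mu$ be the surface measure on $\{x_3=0\}$, and let $g=(\partial_3u_1,\partial_3u_2,0)|_{x_3=0}$. The derivative $\partial_3\tilde u$ jumps by $2g$ across the wall. So, in the sense of distributions in $\R^3$,
\[
\partial_t\tilde u-\Delta\tilde u+\nabla\tilde p=-\nabla\cdot(\tilde u\otimes\tilde u)-2g\mu .
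\]
By (F1), all terms are locally square integrable in time with values in $H^{-1}(\R^3)$. Also $\nabla\tilde p\in L^2(\R^3)$ for almost every time, so $\PP\nabla\tilde p=0$. Applying $\PP$ and solving the heat equation gives \eqref{duhR3} with $W=-2\int_s^te^{(t-\tau)\Delta}\PP(g\mu)(\tau)\,d\tau$.

By (F4), the Type I bound and \eqref{grad}, we have for $\sigma>0$
\begin{equation}\label{forces}
\begin{gathered}
\big|e^{\sigma\Delta}\PP\,\nabla\cdot(\tilde u\otimes\tilde u)(\tau)\big|\le\frac{CM^2}{|\tau|\sqrt\sigma},\\
\big|e^{\sigma\Delta}\PP(g\mu)(\tau)\big|(x)\le\frac{CM^2}{|\tau|}\int_{\R^2}\frac{dy'}{(|x-(y',0)|+\sqrt\sigma)^3}\le\frac{CM^2}{|\tau|(|x_3|+\sqrt\sigma)}.
\end{gathered}
\end{equation}
This gives the bound on $W$. It also gives \eqref{holder}, because $\|e^{\sigma\Delta}f-f\|_\infty\le C\sqrt\sigma\|\nabla f\|_\infty$. Finally, apply $e^{\lambda\Delta}$ to \eqref{duhR3} with $s=-\lambda$, and use \eqref{forces} with $\sigma=\lambda+t-\tau\ge\lambda$. We get
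\[
\|e^{\lambda\Delta}\tilde u(t)\|_\infty\le \frac M{\sqrt\lambda}+\frac{CM^2}{\sqrt\lambda}\int_{-\lambda}^t\frac{d\tau}{|\tau|},
\]
which implies \eqref{avg}.
\end{proof}

\section{Concentration of the velocity}\label{sec.conc}

\begin{proof}[Proof of Proposition \ref{conc}]
We prove the contrapositive. After rescaling, we may assume that $T>1$ and
\begin{equation}\label{small}
|u(\cdot,-1)|\le\ep\qquad\text{in }B^+(x_0,3R).
\end{equation}
We must show that $(x_0,0)$ is regular. The constant $\ep$ will be fixed in Step 2. Recall that $M^2R^{-4/5}=\ep$.

\smallskip\noindent\textbf{Step 1: an estimate on shrinking balls}\\
For $-1\le t<0$ put
\[
\rho(t)=R\,(1+|t|^{1/8}),\qquad K_t=\overline{B^+(x_0,\rho(t))},\qquad m(t)=\max_{-1\le s\le t}\ |s|^{1/5}\max_{K_s}|u(\cdot,s)| .
\]
The function $m$ is continuous and nondecreasing, and $m(-1)\le\ep$. Fix $t\in(-1,0)$ and $x\in K_t\cap\R^3_+$. We apply \eqref{duh} with $s=-1$ and estimate three contributions using \eqref{Hint}.

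\emph{The initial term.} Points outside $B(x_0,3R)$ are at distance at least $R$ from $x$. By \eqref{small} and $|u(\cdot,-1)|\le M$, the first term of \eqref{duh} is at most $C\ep+CMR^{-4/5}\le C\ep$.

\emph{The near field.} Since $|\tau|\ge t-\tau$, the region $y\in K_\tau$ contributes at most
\[
Cm(t)^2\int_{-1}^t(t-\tau)^{-1/2}|\tau|^{-2/5}d\tau\le Cm(t)^2\int_{-1}^t(t-\tau)^{-9/10}d\tau\le Cm(t)^2 .
\]

\emph{The far field.} If $y\notin K_\tau$, the mean value theorem gives
\[
|x-y|\ge\rho(\tau)-\rho(t)\ge\tfrac18R\,|\tau|^{-7/8}(t-\tau).
\]
Here we use only $|u|^2\le M^2/|\tau|$. This region contributes at most
\begin{multline*}
C\int_{-1}^t\frac{M^2}{|\tau|}\,(t-\tau)^{-1/10}\Big(R\,|\tau|^{-7/8}(t-\tau)\Big)^{-4/5}d\tau\\
\le C\ep\int_{-\infty}^t(t-\tau)^{-9/10}|\tau|^{-3/10}d\tau= C\ep\,|t|^{-1/5}\int_0^\infty\frac{d\sigma}{\sigma^{9/10}(1+\sigma)^{3/10}},
\end{multline*}
and the last integral converges.

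Add the three bounds and multiply by $|t|^{1/5}\le1$. As $m$ is nondecreasing, we obtain a universal $C_0\ge1$ such that
\begin{equation}\label{boot}
m(t)\le C_0\big(\ep+m(t)^2\big),\qquad -1\le t<0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: a subcritical bound}\\
Take $\ep=1/(8C_0^2)$. If $m(t)=2C_0\ep$ at some time, then \eqref{boot} gives $m(t)\le\frac32C_0\ep$, which is absurd. By continuity, $m<2C_0\ep<1$ on $[-1,0)$. In particular,
\[
|u(x,t)|\le|t|^{-1/5}\qquad\text{in }B^+(x_0,R)\times[-1,0).
\]

\smallskip\noindent\textbf{Step 3: boundedness}\\
Let $x\in B^+(x_0,R/2)$ and $-1<t<0$, and apply \eqref{duh} once more. For $y\in B^+(x_0,R)$ we use Step 2. For the remaining $y$ we use $H(x,y,t-\tau)\le16(t-\tau)^{-1/2}R^{-3}$ and (F1). This gives
\begin{align*}
|u(x,t)|&\le CM+C\int_{-1}^t(t-\tau)^{-1/2}\Big(|\tau|^{-2/5}+R^{-3}\|u(\tau)\|_{2}^2\Big)d\tau\\
&\le C\big(M+R^{-3}\|u(-1)\|_{2}^2\big).
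\end{align*}
Hence $(x_0,0)$ is regular.
\end{proof}

\section{Regularity under vorticity alignment}\label{sec.align}

The next lemma involves no time evolution.

\begin{lemma}\label{liouville}
Let $w:\R^3\to\R^3$ be bounded, Lipschitz and divergence-free, with $w=0$ for $x_3\le0$. Suppose that $\nabla\times w=f\zeta$, where $f\ge0$ and $\zeta$ is a constant unit vector. If
\begin{equation}\label{zeroavg}
\lim_{\lambda\to\infty}\int_{\R^3}\Gamma_\lambda w_i\,dx=0\qquad\text{for }i=1,2,
\end{equation}
then $w=0$.
\end{lemma}

\begin{proof}
Put $a(\lambda)=\int\Gamma_\lambda w\,dx$ and $b(\lambda)=\int f\,\nabla\Gamma_\lambda\,dx$. We have $\Delta w=-\nabla\times(f\zeta)$ and $\nabla\cdot(f\zeta)=0$. Testing these two identities with $\Gamma_\lambda$ gives
\[
a'=b\times\zeta,\qquad b\cdot\zeta=0 .
\]
Therefore $\zeta\times a'=b$. Since $f=0$ for $x_3<0$, the third component of this identity reads
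\[
\frac{d}{d\lambda}\big(\zeta_1a_2-\zeta_2a_1\big)=-\frac1{2\lambda}\int_{\R^3_+}x_3\,\Gamma_\lambda f\,dx\le0 .
\]
The function $\zeta_1a_2-\zeta_2a_1$ tends to $0$ as $\lambda\downarrow0$, because $w(0)=0$. It also tends to $0$ as $\lambda\to\infty$, by \eqref{zeroavg}. Being monotone, it vanishes identically, and so $f=0$. Thus $w$ is harmonic in $\R^3$ and vanishes on a half-space, which forces $w=0$.
\end{proof}

Monotone shear flows $w=(\phi(x_3),0,0)$ show that \eqref{zeroavg} cannot be dropped.

\begin{proof}[Proof of Proposition \ref{misalign}]
\leavevmode

\noindent\textbf{Step 1: rescaling}\\
Suppose that the conclusion fails for some $M$ and for every $\delta=k\in\mathbb N$. Then for each $k$ there is an $M$-solution $u^{(k)}$ on an interval $(-T_k,0)$, with a singular point $(x^{(k)},0)$, such that $\mathcal D(u^{(k)},k;x^{(k)},t)<1/k$ at times $t$ arbitrarily close to $0$. Choose such a time $t_k$ so close to $0$ that $2k|t_k|<T_k$ and, if $x^{(k)}_3>0$, also $k\sqrt{|t_k|}\le x^{(k)}_3$.

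We rescale so that $t_k=-1$ and keep the same notation. Now $T_k>2k$, and there are unit vectors $\zeta_k$ with
\begin{equation}\label{almost}
\big|\,\omega^{(k)}(\cdot,-1)-|\omega^{(k)}(\cdot,-1)|\,\zeta_k\big|\le1/k\qquad\text{in }B^+(x^{(k)},k).
\end{equation}
Along a subsequence, $\zeta_k\to\zeta$ and one of two cases holds throughout:
\begin{itemize}
\item the boundary case $x^{(k)}_3=0$, in which we set $D=\R^3_+$;
\item the interior case $x^{(k)}_3\ge k$, in which we set $D=\R^3$.
\end{itemize}

\smallskip\noindent\textbf{Step 2: the limit}\\
Let $v^{(k)}(x,t)=\tilde u^{(k)}(x^{(k)}+x,t)$. By the Type I bound, \eqref{grad} and \eqref{holder}, a subsequence converges locally uniformly in $\R^3\times(-\infty,0)$ to a divergence-free field $v$. It satisfies $|v|\le M|t|^{-1/2}$ and $|\nabla v|\le CM^2|t|^{-1}$. Proposition \ref{conc} gives a lower bound on balls that do not depend on $k$, so this bound passes to the limit. So does \eqref{avg}, by dominated convergence. Hence, for all $t<0$ and $\lambda>|t|$,
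\begin{align}
\|v(t)\|_\infty&\ge\ep\,|t|^{-1/2},\label{vlow}\\
\|e^{\lambda\Delta}v(t)\|_\infty&\le CM^2\lambda^{-1/2}\big(1+\log(\lambda/|t|)\big).\label{vavg}
\end{align}
The fields $\nabla\times v^{(k)}(\cdot,-1)$ converge weakly-$*$ in $L^\infty$ to $\nabla\times v(\cdot,-1)$. Along a further subsequence, their moduli converge weakly-$*$ to some $f\ge0$. Then \eqref{almost} gives
\begin{equation}\label{aligned}
\nabla\times v(\cdot,-1)=f\zeta\qquad\text{a.e. in }D .
\end{equation}

\smallskip\noindent\textbf{Step 3: the boundary case}\\
Here $v$ vanishes on $\{x_3=0\}$, the components $v_1,v_2$ are even in $x_3$, and $v_3$ is odd. The field $w=v(\cdot,-1)\mathbf 1_{\{x_3>0\}}$ is therefore bounded, Lipschitz and divergence-free in $\R^3$. By \eqref{aligned}, its curl is $f\mathbf 1_{\{x_3>0\}}\zeta$. For $i=1,2$, evenness and \eqref{vavg} give
\[
\int_{\R^3}\Gamma_\lambda w_i\,dx=\tfrac12\big(e^{\lambda\Delta}v_i(\cdot,-1)\big)(0)\longrightarrow0\qquad\text{as }\lambda\to\infty .
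\]
By Lemma \ref{liouville}, $w=0$. Hence $v(\cdot,-1)=0$, contradicting \eqref{vlow}.

\smallskip\noindent\textbf{Step 4: the interior case}\\
Write \eqref{duhR3} for $\tilde u^{(k)}$ at the point $x^{(k)}+x$. Since $x_3^{(k)}\to\infty$, the term $W$ tends to zero. The other terms converge by (F4) and dominated convergence. Thus $v$ is a mild solution in $\R^3\times(-\infty,0)$. In particular it is smooth, with all derivatives bounded on compact time intervals.

Rotate the coordinates so that $\zeta=(0,0,1)$, and let $\Omega=\nabla\times v$. At $t=-1$ we have $\Omega_1=\Omega_2=0$, so that $\Delta v_3=\partial_2\Omega_1-\partial_1\Omega_2=0$. Being bounded, $v_3(\cdot,-1)$ is constant. Then $\partial_3v_1=\Omega_2+\partial_1v_3=0$ and $\partial_3v_2=\partial_2v_3-\Omega_1=0$ at that time. So $v(\cdot,-1)$ is independent of $x_3$. By uniqueness and translation invariance, the same holds for $v(\cdot,t)$ for all $t\in[-1,0)$. On this interval the vorticity equation becomes
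\[
\partial_t\Omega+v\cdot\nabla\Omega-\Delta\Omega=\Omega_1\partial_1v+\Omega_2\partial_2v .
\]
Its first two components form a homogeneous linear parabolic system for $(\Omega_1,\Omega_2)$, with zero initial data and with coefficients bounded on compact time intervals. Hence $\Omega_1=\Omega_2=0$ on $[-1,0)$. The right-hand side then vanishes, and the maximum principle gives $\|\Omega(t)\|_\infty\le\|\Omega(-1)\|_\infty\le CM^2$.

Finally, $v=e^{\Delta}v+\int_0^1\nabla\times e^{\sigma\Delta}\Omega\,d\sigma$. Using \eqref{vavg} with $\lambda=1$, we find
\[
\|v(t)\|_\infty\le CM^2\big(1+\log(1/|t|)\big),\qquad -1<t<0 .
\]
This contradicts \eqref{vlow} as $t\uparrow0$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Take $\delta$ from Proposition \ref{misalign} and move the final time to $0$. It suffices to show that $\mathcal D_n:=\mathcal D(u,\delta;x_0,t^{(n)})$ tends to $0$.

Under (i), $\mathcal D_n\le2|t^{(n)}|\sup_{B_n}|\omega(\cdot,t^{(n)})|\to0$.

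Under (ii), take $\zeta=\xi(y,t^{(n)})$ for some $y\in B_n$ with $|\omega(y,t^{(n)})|>d$. If there is no such $y$, take any unit vector $\zeta$. Let $x\in B_n$. At time $t^{(n)}$, the quantity $\big|\omega-|\omega|\zeta\big|(x)$ is at most $2d$ if $|\omega(x)|\le d$, and at most $|\omega(x)|\,\eta(|x-y|)$ otherwise. By \eqref{grad}, for large $n$,
\[
\mathcal D_n\le2d\,|t^{(n)}|+CM^2\max\big\{|\eta(r)|:\ 0\le r\le2\delta|t^{(n)}|^{1/2}\big\}\longrightarrow0 .
\]
In both cases Proposition \ref{misalign} shows that the point is regular. \qed

\end{document}
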